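# Eliminating Ad-hoc Overloading from HOL in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isabelle/HOL extends higher-order logic with ad-hoc overloading, axiomatic type classes and a metalogic, and optionally with the local typedef and unoverloading rules. We show that all of these can be removed from proofs in polynomial time. The output is a HOL Light proof that uses no additional axioms. The input includes a certificate for the dependency checks. For type-class overloading this certificate can be generated in polynomial time, and in general it cannot be omitted unless NP = PSPACE. We also show that both optional rules are admissible in every well-formed definitional theory. Ordinary type definitions, in contrast to overloading, shorten proofs exponentially.

## 1 Introduction

A theorem proved in HOL Light [11] can be checked by a kernel that is verified down to machine code [1, 13]. Users of Isabelle/HOL have no such option, because their logic is richer. Constants can be overloaded, types can depend on overloaded constants, and type variables carry class constraints. All reasoning takes place inside a metalogic, and the Types-to-Sets method adds two more inference rules [17].

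Åman Pohjola and Gengelbach [2] mechanised a consistency proof for the overloading part, correcting an argument of Kunčar and Popescu [16]. They list conservativity, type classes and the metalogic among the remaining issues. Overloading is known to be conservative [9, 15], but the known proofs give no useful bound on the cost of removing it. In this paper, we ask whether a plain HOL kernel can check Isabelle/HOL proofs with only polynomial overhead, and we show that it can.

The familiar translations do not achieve this. A short polymorphic proof may use a lemma at exponentially many types, so we cannot treat each instance separately. Nor can we unfold the definitions that occur in the proof, since unfolding may take far longer than checking. Passing dictionaries breaks down when a type definition mentions an overloaded constant, because the type would then depend on a term [26].

We instead run the model construction inside HOL. As it stands, the construction of [2] assumes a set-theoretic universe whose existence HOL cannot prove. We show that a proof of length $n$ needs only $2^{O(n)}$ iterated power sets, provided that the model ignores the definitions that do not fit. HOL can build that many power sets with $O(n)$ type definitions. The set-theoretic assumption can therefore be discharged for each individual proof.

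We obtain the following results.

1. Overloading and the two Types-to-Sets rules can be eliminated in polynomial time, given a certificate for the dependency checks (Theorem 9).
2. Both rules are admissible in every well-formed definitional theory (Theorem 9). Previously they were known to be consistent [17], and local typedef was known to be admissible for a restricted class of theories [23].
3. Isabelle/HOL with its metalogic and type classes is conservative over HOL. For type-class overloading, the translation is polynomial and needs no certificate (Corollary 11).
4. In general, the certificate is necessary unless NP = PSPACE (Theorem 12). The type definitions in the output are necessary unconditionally (Theorem 13).

The scope is as follows. We treat definitional theories, without user axioms or oracles. The input size counts the instances of definitions on which the *statement* of the theorem depends. It does not count those on which the proof depends. Our proofs are not mechanised, and we do not estimate the degree of the polynomial.

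## 2 Syntax

This section fixes the source and target of the translation. Type classes and the metalogic are postponed to Section 7.

### 2.1 Types and terms

A type is a type variable $\alpha$ or an application $k(\tau_1,\dots,\tau_m)$ of a type constructor. A term is a variable $x_\tau$, a constant instance $c_\tau$, an application or an abstraction. All terms are well typed. Variables with the same name and different types are distinct, and a type substitution $\theta$ renames bound variables to avoid capture.

The *built-in* symbols are $\mathsf{bool}$, $\mathsf{ind}$, $\to$, equality and Hilbert choice $\varepsilon$. A type or term is *pure* if it uses only built-in symbols and variables, including type variables. Connectives and quantifiers abbreviate the usual closed pure terms. Syntactic objects are written out in full as strings, and $|\cdot|$ denotes length.

An *item* is a type or a constant instance. The *items of a term* are its constant instances together with the types of its subterms and bound variables. The items of $\theta t$ are exactly the $\theta$-instances of the items of $t$.

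### 2.2 Theory extension

A *theory* $D$ is a finite list of updates, each written in the signature of the preceding ones. There are three kinds.

- A *declaration* introduces a fresh type constructor, or a fresh constant with its most general type.
- A *constant definition* $c_\tau\equiv t$ adds the axiom $c_\tau=t$. Here $c$ was introduced by a declaration, $t$ is closed, and every type variable of $t$ occurs in $\tau$.
- A *type definition* $k(\bar\alpha)\equiv p$ introduces fresh symbols $k$, $\mathsf{rep}:k(\bar\alpha)\to\sigma$ and $\mathsf{abs}:\sigma\to k(\bar\alpha)$. Here $p:\sigma\to\mathsf{bool}$ is closed, and its type variables are among the distinct variables $\bar\alpha$. The axiom is $(\exists x.\,p\,x)\longrightarrow \mathsf{TD}(\mathsf{rep},\mathsf{abs},p)$, where
$$\mathsf{TD}(f,g,p)\ :=\ (\forall y.\ g(f\,y)=y)\ \wedge\ (\forall x.\ p\,x\leftrightarrow f(g\,x)=x).$$

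In words, $\mathsf{TD}(f,g,p)$ says that $g\circ f$ is the identity and that $p$ is the image of $f$. If $p=\lambda x.\,\mathsf{true}$, we call the new type a *copy* of $\sigma$. Constant specifications [3] are covered by defining each constant to be its witness.

A theory is *plain* if every constant definition directly follows the declaration of its constant, is made at the declared type, and does not mention that constant on the right. Apart from the conditional form of the type axiom, the plain theories are the definitional theories of HOL Light. They are sound for the standard set-theoretic semantics [22].

### 2.3 Definitional dependencies

A theory has the following finitely many *dependency rules*:

- **(d1)** $k(\bar\alpha)\rightsquigarrow\alpha_i$, for every type constructor $k$;
- **(d2)** $c_\tau\rightsquigarrow\tau$, for every constant $c$ with most general type $\tau$;
- **(d3)** $u\rightsquigarrow v$, for every definition $u\equiv t$ and every item $v$ of $t$.

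We also write $\rightsquigarrow$ for the closure of these rules under type substitution. This is the relation of [2, 8], except that built-in items are listed instead of skipped, which does not affect termination. No step introduces a type variable, so each item has finitely many successors.

A theory is *orthogonal* if no two left-hand sides of definitions have a common instance. It *terminates* if there is no infinite $\rightsquigarrow$-chain, and it is *well-formed* if it has both properties. Plain theories are well-formed [2].

The *cone* of a formula or sequent is the set of items reachable from its items in zero or more steps. In a terminating theory, cones are finite by König's lemma. We write $|\mathrm{cone}(\varphi)|$ for the total length of the members.

### 2.4 Inference system

We write $\Gamma\vdash_D\varphi$ for derivability by the ten rules of HOL Light [11] from the axioms of extensionality, choice and infinity and the axioms of $D$. One of these rules is type instantiation, which infers $\theta\Gamma\vdash\theta\varphi$ from $\Gamma\vdash\varphi$. *Pure HOL* is the case where $D$ is empty.

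The system $\vdash^+_D$ also has the local typedef and unoverloading rules of [17]:

$$\frac{\Gamma\vdash\exists x_\sigma.\,p\,x\qquad \Gamma\vdash(\exists f_{\beta\to\sigma}\,g_{\sigma\to\beta}.\ \mathsf{TD}(f,g,p))\longrightarrow\varphi}{\Gamma\vdash\varphi}\ (\mathrm{LT})
\qquad
\frac{\Gamma\vdash\varphi[c_\sigma/x_\sigma]}{\Gamma\vdash\forall x_\sigma.\,\varphi}\ (\mathrm{UO})$$

In (LT), the type variable $\beta$ does not occur in $\Gamma$, $p$ or $\varphi$. In (UO), $c$ was introduced by a declaration, and $c_\sigma$ is not an instance of the left-hand side of a definition. Moreover, $c_\sigma$ must lie outside the cone of the conclusion. We call this last requirement the *cone condition*.

A *derivation* is a list of sequents, each annotated with its rule, its premises and any substitution used. Lines may be reused.

The side conditions of (UO) can become false when later definitions are made, and Isabelle keeps the theorem in that case. To model this, let $D_i$ be $D$ with the constant definitions after the $i$-th update deleted. Each line has a *stage* $i$, at least as large as the stages of its premises. Its axioms and side conditions refer to $D_i$.

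We code syntax by natural numbers, which form a definable subset of $\mathsf{ind}$, and we write numerals in binary. A *certificate* for a theory $D$ and a derivation $\pi$ is a derivation in pure HOL of the sentence

> $D$ terminates, and every (UO) step of $\pi$ satisfies its cone condition.

All other requirements on $D$ and $\pi$ can be checked in polynomial time. Termination is undecidable in general [20], so any kernel must rely on some evidence for it.

### 2.5 Pure forms

A statement that mentions overloaded constants is not a formula of plain HOL, so we must say what the translated proof is to prove.

Define $\tau^\flat$ by replacing each maximal subterm of $\tau$ with a non-built-in head by a fresh type variable, one variable for each such type. Define $t^\flat$ by translating all types in $t$ and replacing each non-built-in constant instance $c_\tau$ by its own fresh variable of type $\tau^\flat$. The map $\flat$ is injective on types, so it does not identify term variables.

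Let $\varphi$ be a closed formula. For each definition $u\equiv t$ with axiom $A$, and each instance $\theta u$ in the cone of $\varphi$, put $\theta A$ into the set $\mathrm{Ax}(\varphi)$. The *pure form* of $\varphi$ is the sequent
$$\mathrm{Ax}(\varphi)^\flat\ \vdash\ \varphi^\flat .$$
It says that $\varphi$ holds for any types and values that satisfy the definitions on which $\varphi$ depends. If $\varphi$ is pure, its cone has polynomial length and its pure form is just $\vdash\varphi$.

**Lemma 1.** *If the pure form of $\varphi$ is derivable in pure HOL, then $\vdash_D\varphi$.*

*Proof.* Instantiate the fresh type variables, and then the fresh term variables, by the items they replaced. This gives $\mathrm{Ax}(\varphi)\vdash_D\varphi$, and every hypothesis is an instance of an axiom. ∎

## 3 Semantics

In this section, we define models that fit inside finitely many power sets. Throughout Sections 3–5 we fix an orthogonal theory $D$ and a number $N$.

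### 3.1 Semantic domain

A *tower of height $N$* in a set $U$ is a sequence of subsets $U_0,\dots,U_N$ such that $U_0$ is infinite and the power set of $U_i$ injects into $U_{i+1}$ for $i<N$. Fix a tower and two distinct elements $0,1\in U$. A subset of $U$ is *$i$-small* if it injects into $U_i$.

For all $A,B\subseteq U$ such that the function space $B^A$ injects into $U$, choose an injection $\mathsf{lam}_{A,B}$ and call its image $[A\Rightarrow B]$. We say that $\mathsf{lam}_{A,B}(h)$ *represents* $h$, and we write $\mathsf{lam}_{A,B}(h)\cdot a$ for $h(a)$.

If $A$ and $B$ are $i$-small and $i<N$, then $[A\Rightarrow B]$ exists and is $(i+1)$-small. This holds because a function is a subset of $A\times B$, and $U_i\times U_i$ injects into $U_i$.

### 3.2 Ranks

A *rank assignment* $\rho$ maps type variables to natural numbers, and $0$ denotes the assignment that is constantly zero. Put
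$$\mathrm{rk}_\rho(\alpha)=\rho(\alpha),\qquad \mathrm{rk}_\rho(k(\bar\tau))=w(k)+\max_i\mathrm{rk}_\rho(\tau_i),\qquad \mathrm{rk}_\rho(c_\tau)=\mathrm{rk}_\rho(\tau),$$
where $\max\emptyset=0$. The *weight* $w(k)$ is $1$ if $k$ is built in or declared. If $k(\bar\alpha)\equiv p$, then $w(k)$ is the largest $0$-rank of an item of $p$. This is well defined and positive, since $p$ has a function type and mentions only earlier type constructors. Ranks do not depend on the constant definitions.

**Lemma 2.**

(a) *$\mathrm{rk}_\rho(\theta u)=\mathrm{rk}_{\rho\theta}(u)$, where $(\rho\theta)(\alpha):=\mathrm{rk}_\rho(\theta\alpha)$.*

(b) *If $\rho\le m$ on the type variables of $u$, then $\mathrm{rk}_0(u)\le\mathrm{rk}_\rho(u)\le\mathrm{rk}_0(u)+m$.*

(c) *A dependency step does not increase the $\rho$-rank, unless it comes from (d3) for a constant definition.*

(d) *If $u$ has length at most $\ell$, or is an item of a term of length at most $\ell$, then $\mathrm{rk}_0(u)\le\ell\,2^{|D|}$. If $D$ has no type definitions, then $\mathrm{rk}_0(u)\le\ell$.*

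*Proof.* Parts (a) and (b) follow by induction on types.

Part (c) is clear for (d1) and (d2). If $k(\bar\alpha)\equiv p$ and $v$ is an item of $p$, then (a) and (b) give
$$\mathrm{rk}_\rho(\theta v)\le w(k)+\max_i\mathrm{rk}_\rho(\theta\alpha_i)=\mathrm{rk}_\rho(\theta k(\bar\alpha)).$$

For (d), each branch of the type in question has at most $\ell$ constructors, so its rank is at most $\ell$ times the largest weight. For the same reason, a type definition of length $\ell'$ multiplies the largest weight by at most $\ell'\le2^{\ell'}$. ∎

We call $D$ *$N$-terminating* if no infinite chain consists of items of $0$-rank at most $N$. Every terminating theory is $N$-terminating.

The latter property is decidable. Replacing all type variables by a single one preserves chains and $0$-ranks. Since weights are positive, there are only finitely many items of $0$-rank at most $N$ in that variable, and we can search them exhaustively.

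### 3.3 Fragments and models

Let $F_\rho$ be the set of items of $\rho$-rank at most $N$. A *$\rho$-fragment* is a set $F\subseteq F_\rho$ such that $u\in F$, $u\rightsquigarrow v$ and $v\in F_\rho$ imply $v\in F$. Unlike the fragments of [2, 16], ours contain items with type variables.

A *$\rho$-model* $M$ of $D$ on $F$ has three kinds of data:

- a non-empty set $M(\tau)\subseteq U$ for each type $\tau\in F$;
- an element $M(c_\tau)\in M(\tau)$ for each $c_\tau\in F$;
- functions $\mathrm{rep}_\tau:M(\tau)\to M(\theta\sigma)$ and $\mathrm{abs}_\tau:M(\theta\sigma)\to M(\tau)$ for each $\tau=\theta k(\bar\alpha)\in F$, where $k(\bar\alpha)\equiv p$ and $p:\sigma\to\mathsf{bool}$.

The types mentioned here belong to $F$ by Lemma 2(c). The data must satisfy four conditions. The first concerns the types in $F$.

**(M1)** Each $M(\tau)$ is $\mathrm{rk}_\rho(\tau)$-small. Moreover $M(\mathsf{bool})=\{0,1\}$, the set $M(\mathsf{ind})$ is infinite, and $M(\sigma\to\tau)=[M(\sigma)\Rightarrow M(\tau)]$.

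A *valuation* $\xi$ maps variables to $U$, with $\xi(x_\tau)\in M(\tau)$ whenever $\tau\in F$. A term whose items lie in $F$ has the usual value:
$$[\![x]\!]_\xi=\xi(x),\quad [\![c_\tau]\!]_\xi=M(c_\tau),\quad [\![s\,t]\!]_\xi=[\![s]\!]_\xi\cdot[\![t]\!]_\xi,\quad [\![\lambda x.\,t]\!]_\xi=\mathsf{lam}\big(a\mapsto[\![t]\!]_{\xi[x\mapsto a]}\big).$$
This value depends only on $M$ at the items of the term and on $\xi$ at its free variables. The other three conditions are as follows.

**(M2)** The instances of $=$, $\varepsilon$, $\mathsf{rep}$ and $\mathsf{abs}$ in $F$ represent, respectively, equality, a choice function, and the corresponding functions $\mathrm{rep}_\tau$ and $\mathrm{abs}_\tau$.

**(M3)** If $u\equiv t$ is a constant definition, $\theta u\in F$, and *all items of $\theta t$ lie in $F_\rho$*, then $M(\theta u)=[\![\theta t]\!]$.

**(M4)** If $u\equiv p$ is a type definition, $\tau=\theta u\in F$, and $A=\{a:[\![\theta p]\!]\cdot a=1\}$ is non-empty, then $\mathrm{rep}_\tau$ has image $A$ and $\mathrm{abs}_\tau\circ\mathrm{rep}_\tau$ is the identity.

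The proviso in (M3) is essential. Unfolding an overloaded constant can lead to types of enormous rank, and the model treats the constant as undefined at the point where this would happen.

The conditions are *local*: those for an item $u$ refer only to $u$ and to items reachable from $u$ within $F_\rho$. Hence the restriction of a model to a smaller fragment is a model.

A model is *total* if $F=F_\rho$. A sequent *holds* in a model if every valuation that gives all hypotheses the value $1$ also gives the conclusion the value $1$.

## 4 Model construction

We need two ways of making new models from old ones. The first adapts the recursion of [2, 8, 16] to bounded ranks.

**Lemma 3 (Extension).** *If $D$ is $N$-terminating, every $\rho$-model on a $\rho$-fragment $F$ extends to a total $\rho$-model.*

*Proof.* By Lemma 2(b) we have $F_\rho\subseteq F_0$, so there is no infinite chain in $F_\rho$. We keep the data on $F$ and define the data for $u\in F_\rho\setminus F$ by well-founded recursion.

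- Interpret $\mathsf{bool}$ and function types as (M1) prescribes. The function spaces exist and are small enough by Section 3.1. Interpret $\mathsf{ind}$ as $U_0$, and type variables and declared types as $\{0\}$.
- Let $u$ be a defined type with instantiated predicate $\theta p$. The items of $\theta p$ lie in $F_\rho$ by Lemma 2(c), so the set $A$ of (M4) is already defined. By the same lemma it is $\mathrm{rk}_\rho(u)$-small. If $A\ne\emptyset$, take $M(u)=A$, with the inclusion and any retraction. Otherwise take $\{0\}$ and any two functions.
- Interpret instances of $=$, $\varepsilon$, $\mathsf{rep}$ and $\mathsf{abs}$ as (M2) prescribes.
- If (M3) applies to $u$, use it to define $M(u)$. Orthogonality determines the definition, and $u$ determines $\theta$ on the type variables of the right-hand side.
- Give every other constant instance any value in its type.

By locality, the conditions for an item remain true once they have been established. ∎

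**Lemma 4 (Pullback).** *Let $M$ be a total $\rho$-model and $\theta$ a type substitution. Give each item $u\in F_{\rho\theta}$ the data that $M$ gives to $\theta u$. The result $M^\theta$ is a total $\rho\theta$-model. If the items of $t$ lie in $F_{\rho\theta}$, then*
$$[\![t]\!]^{M^\theta}_{\xi^\theta}=[\![\theta t]\!]^M_\xi,\qquad\text{where }\xi^\theta(x_\tau):=\xi(x_{\theta\tau}).$$

*Proof.* By Lemma 2(a), $u\in F_{\rho\theta}$ if and only if $\theta u\in F_\rho$. So $M^\theta$ is defined on $F_{\rho\theta}$, and it inherits (M1) and (M2).

For the equation, rename the bound variables of $t$ so that each has a name used by no other variable of any type. Then $\theta$ acts on $t$ without renaming, and we use induction on $t$. For an abstraction $\lambda x_\sigma.\,s$, the valuations $(\xi[x_{\theta\sigma}\mapsto a])^\theta$ and $\xi^\theta[x_\sigma\mapsto a]$ agree on the variables of $s$, by the choice of names. The other cases are immediate.

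Given the equation, conditions (M3) and (M4) for $M^\theta$ at $u$ are exactly those for $M$ at $\theta u$. The proviso of (M3) transfers by Lemma 2(a). ∎

## 5 Soundness

Type instantiation can increase ranks, so no single bound on $\rho$ is preserved by all rules. We therefore let the bound depend on the position of the line.

**Theorem 5.** *Let $\pi$ be a $\vdash^+_D$-derivation with $L$ lines. Let $R$ bound the $0$-ranks of the items of its sequents and of the types in its substitutions. Suppose that $N\ge LR$ and that $D$ is $N$-terminating. If line $j$ has stage $i$, then it holds in every total $\rho$-model of $D_i$ with $\rho\le(L-j)R$.*

*Proof.* We use induction on $j$. If $\rho\le(L-1)R$, then by Lemma 2(b) the items of all lines lie in $F_\rho$, so all lines have a meaning. A total model of $D_i$ is also a total model of each earlier stage. The premises of line $j$ therefore hold in all total $\rho'$-models of $D_i$ with
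$$\rho'\le(L-j+1)R.\tag{1}$$
The theory $D_i$ is orthogonal and $N$-terminating, so Lemmas 3 and 4 apply to it. Fix a total $\rho$-model $M$ of $D_i$ with $\rho\le(L-j)R$, and a valuation $\xi$ that satisfies the hypotheses of line $j$.

*Axioms and ordinary rules.* Function spaces are full and equality is standard. The logical axioms, and the nine HOL Light rules other than type instantiation, are thus sound within the single model $M$ by the usual argument [22]. The axiom of a constant definition holds by (M3), whose proviso is met because the items of the right-hand side are items of the line. The axiom of a type definition holds by (M2) and (M4).

*Type instantiation.* By Lemma 2(b), $\rho\theta$ satisfies (1). So the premise holds in $M^\theta$ at $\xi^\theta$, and Lemma 4 gives the conclusion in $M$ at $\xi$.

*Local typedef.* By the first premise, the set $A=\{a\in M(\sigma):[\![p]\!]_\xi\cdot a=1\}$ is non-empty. Let $\rho'=\rho[\beta\mapsto\mathrm{rk}_\rho(\sigma)]$, which satisfies (1). Let $F$ consist of $\beta$ and the items of $F_\rho$ that do not contain $\beta$. This is a $\rho'$-fragment, because dependency steps introduce no type variables and $\beta$ has no successors.

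Interpret $\beta$ as $A$, which is $\rho'(\beta)$-small, and interpret the rest of $F$ as in $M$. By Lemma 3 this extends to a total $\rho'$-model $M'$. Choose a valuation $\xi'$ for $M'$ that agrees with $\xi$ on the variables whose types do not contain $\beta$.

Now $\Gamma$, $p$ and $\varphi$ have the same values in $(M',\xi')$ as in $(M,\xi)$. The inclusion of $A$ and a retraction onto $A$ witness the antecedent of the second premise in $M'$. Hence $\varphi$ is true in $(M',\xi')$, and so in $(M,\xi)$.

*Unoverloading.* Let $C$ be the cone of the conclusion in $D_i$, and let $a\in M(\sigma)$. The only successor of $c_\sigma$ is $\sigma$, which lies in $C$. So $F=(C\cap F_\rho)\cup\{c_\sigma\}$ is a $\rho$-fragment.

Restrict $M$ to $F$ and change the value of $c_\sigma$ to $a$. No condition constrains that value. By locality and the cone condition, no condition for another item of $F$ refers to it. We thus have a model on $F$, which extends to a total $\rho$-model $M'$.

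Choose a valuation $\xi'$ for $M'$ that agrees with $\xi$ on the variables with types in $C$. Then $\Gamma$ is true in $(M',\xi')$, and the premise gives
$$1=[\![\varphi[c_\sigma/x]]\!]^{M'}_{\xi'}=[\![\varphi]\!]^{M'}_{\xi'[x\mapsto a]}=[\![\varphi]\!]^{M}_{\xi[x\mapsto a]}.$$
Since $a$ was arbitrary, $\forall x.\,\varphi$ is true in $(M,\xi)$. ∎

**Corollary 6.** *Under the assumptions of Theorem 5, suppose that the last line of $\pi$ is $\vdash\varphi$ with $\varphi$ closed. Then $[\![\varphi]\!]^M=1$ for every $0$-model $M$ of $D$ on a $0$-fragment that contains the items of $\varphi$.*

*Proof.* Extend $M$ by Lemma 3 and apply Theorem 5 with $j=L$. ∎

## 6 Elimination

We now turn Corollary 6 into a proof translation. The translated proof derives the corollary, builds a tower, and applies the corollary to a model made from the variables of the pure form.

### 6.1 The semantics inside HOL

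Apart from the natural numbers, Sections 3–5 use only the one set $U$. Take $U$ to be a type variable $\upsilon$. With syntax coded by numbers, every object in those sections has a fixed simple type.

| Object | Type |
|---|---|
| tower; interpretation of types | $\mathsf{ind}\to\upsilon\to\mathsf{bool}$ |
| valuation; interpretation of constants | $\mathsf{ind}\to\upsilon$ |
| the families $\mathrm{rep}$ and $\mathrm{abs}$ | $\mathsf{ind}\to\upsilon\to\upsilon$ |
| fragment | $\mathsf{ind}\to\mathsf{bool}$ |
| rank assignment | $\mathsf{ind}\to\mathsf{ind}$ |
| the family $\mathsf{lam}$ | $(\upsilon\to\mathsf{bool})\to(\upsilon\to\mathsf{bool})\to(\upsilon\to\upsilon)\to\upsilon$ |

Functions on a subset of $\upsilon$ are extended by a default value. The proofs use induction, well-founded recursion, choice, and the fact that $X\times X$ injects into $X$ for infinite $X$. All of these are available in pure HOL at the types shown.

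Hence Corollary 6, universally quantified over $D$, $\pi$, $R$, $N$, the tower and the model, is *a single theorem of pure HOL*. This does not conflict with Gödel's theorem, because the tower is a hypothesis.

We call a theorem of pure HOL *fixed* if it does not depend on the input of the translation. A fixed theorem is derived once, and each use costs an instantiation of polynomial size.

We also use the following standard fact, obtained by deriving successive configurations one at a time; see [24].

> **Computation principle.** Fix a Turing machine. From an input $x$ on which it halts in $T$ steps with output $y$, one can construct a pure derivation of that fact in time polynomial in $T+|x|$.

We apply it to straightforward algorithms for typing, matching, unification, ranks and proof checking, whose correctness statements are fixed theorems.

### 6.2 Building a tower

Let $\mathsf{Pow}_m$ be the plain theory that defines $P_0(\alpha)$ as a copy of $\alpha\to\mathsf{bool}$, and $P_{j+1}(\alpha)$ as a copy of $P_j(P_j(\alpha))$ for $j<m$. Its predicates are trivially satisfiable, so HOL Light accepts it.

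Let $\mathsf{Far}_{\alpha,\beta}(h)$ say that there are subsets $V_0,\dots,V_h$ of $\beta$ such that $\alpha$ injects into $V_0$ and the power set of each $V_i$ with $i<h$ injects into $V_{i+1}$.

**Lemma 7.** *A derivation of $\mathsf{Far}_{\alpha,P_m(\alpha)}(2^m)$ in $\mathsf{Pow}_m$ can be constructed in time polynomial in $m$. If the $P_j$ are read as abbreviations for pure types, a pure derivation can be constructed in time $2^{O(m)}$.*

*Proof.* We use three fixed theorems.

1. $\mathsf{Far}_{\alpha,\alpha\to\mathsf{bool}}(1)$. Take the singletons for $V_0$ and everything for $V_1$.
2. $\mathsf{Far}_{\alpha,\beta}(h)$ implies $\mathsf{Far}_{\alpha,\gamma}(h)$ if $\beta$ injects into $\gamma$.
3. $\mathsf{Far}_{\alpha,\beta}(h)$ and $\mathsf{Far}_{\beta,\gamma}(h')$ imply $\mathsf{Far}_{\alpha,\gamma}(h+h')$. Move the first sequence into $\gamma$ and replace its last member by the second sequence.

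The first two give the claim for $P_0$. Given the claim for $P_j$, instantiate $\alpha$ by $P_j(\alpha)$ and combine the two statements by the third theorem. The second theorem then gives the claim for $P_{j+1}$. Each of the $m$ rounds has size polynomial in $m$. Written out as a pure type, $P_m(\alpha)$ has length $O(2^m)$. ∎

### 6.3 From truth in a model to the formula

Let $\varphi$ be closed with cone $C$, and suppose that all items of $C$ have $0$-rank at most $N$. Then $C$ is a $0$-fragment.

Let $\delta_1,\dots,\delta_s$ list $\mathsf{ind}$ and those types $\tau^\flat$, for $\tau\in C$, that are type variables. Put $\iota=\delta_1\to\dots\to\delta_s\to\mathsf{bool}$. Each $\delta_i$ injects into $\iota$ by $a\mapsto\lambda x_1\dots x_s.\ x_i=a$.

Let $H$ be the following hypothesis about free variables $\bar U$ and $e$: the sequence $\bar U$ is a tower of height $N$ in $\upsilon$, and $e$ injects $\iota$ into $U_0$.

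**Lemma 8.** *In time polynomial in $|D|+|\varphi|+|C|+\log N$, one can construct pure terms that describe a model $M$, together with a pure derivation of*
$$H,\ \mathrm{Ax}(\varphi)^\flat\ \vdash\ (M\text{ is a }0\text{-model of }D\text{ on }C)\ \wedge\ \big([\![\ulcorner\varphi\urcorner]\!]^M=1\leftrightarrow\varphi^\flat\big).$$

*Proof.* **Embeddings.** For each type $\tau\in C$ we define a term $e_\tau:\tau^\flat\to\upsilon$.

- $e_{\mathsf{bool}}$ sends false and true to $0$ and $1$.
- If $\tau^\flat$ is some $\delta_i$, then $e_\tau$ is its injection into $\iota$ followed by $e$.
- $e_{\sigma\to\tau}(f)=\mathsf{lam}_{A,B}(e_\tau\circ f\circ e_\sigma^{-1})$, where $A$ and $B$ are the images of $e_\sigma$ and $e_\tau$.

In the last case we apply one fixed polymorphic term to $e_\sigma$ and $e_\tau$, so all these terms have polynomial size.

By induction on $\tau$ we derive that $e_\tau$ is injective and has $\mathrm{rk}_0(\tau)$-small image. For function types we also derive that the image is $[A\Rightarrow B]$, and that
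$$e_{\sigma\to\tau}(f)\cdot e_\sigma(y)=e_\tau(f\,y),\tag{2}$$
$$\big(\forall y.\ h(e_\sigma\,y)=e_\tau(f\,y)\big)\longrightarrow\mathsf{lam}_{A,B}(h)=e_{\sigma\to\tau}(f).\tag{3}$$
Each type costs one instance of a fixed theorem and one rank computation.

**The model.** We define $M$ by cases on the codes of the members of $C$. Let $M(\tau)$ be the image of $e_\tau$, and let $M(c_\tau)=e_\tau((c_\tau)^\flat)$. For a defined type $\tau$ with host type $\sigma$, the set $\mathrm{Ax}(\varphi)^\flat$ mentions variables $f$ and $g$ that stand for its representation and abstraction functions. Put
$$\mathrm{rep}_\tau=e_\sigma\circ f\circ e_\tau^{-1},\qquad \mathrm{abs}_\tau=e_\tau\circ g\circ e_\sigma^{-1}.$$

**Values of terms.** Consider $\varphi$ and the terms $\theta t$ for which $u\equiv t$ is a definition and $\theta u\in C$. Their total length is polynomial, and their items lie in $C$. For each of their subterms $t'$, of type $\tau$ and with free variables $x_i:\tau_i$, we derive
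$$\Big(\bigwedge_i\xi(\ulcorner x_i\urcorner)=e_{\tau_i}(x_i^\flat)\Big)\longrightarrow[\![\ulcorner t'\urcorner]\!]^M_\xi=e_\tau(t'^{\,\flat}).\tag{4}$$
For variables and constants this is immediate, and for applications it follows from (2). For $\lambda x_\sigma.\,t''$, take (4) for $t''$ and instantiate $\xi$ by $\xi[\ulcorner x\urcorner\mapsto e_\sigma(x^\flat)]$. Then generalise over $x^\flat$ and apply (3). Each subterm costs a derivation of polynomial size.

Taking $t'=\varphi$ gives the required equivalence.

**The model conditions.** By the computation principle, these reduce to a conjunction over the members of $C$. Condition (M1) has been derived already. Condition (M2) follows from (2), (3), injectivity and the axiom of choice. Condition (M3) at $\theta u$ follows from the hypothesis $(\theta u)^\flat=(\theta t)^\flat$ and from (4) for $\theta t$.

For (M4), equations (2) and (4) show that the set $A$ in that condition is the image of $\{y:(\theta p)^\flat\,y\}$ under the embedding of the host type. So (M4) is the corresponding hypothesis in $\mathrm{Ax}(\varphi)^\flat$, transported along two injections. Each of these steps instantiates a fixed theorem. ∎

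### 6.4 The main theorem

**Theorem 9.** *Let $D$ be a well-formed theory and $\varphi$ a closed formula.*

(a) *The following are equivalent: $\vdash^+_D\varphi$; the pure form of $\varphi$ is derivable in pure HOL; $\vdash_D\varphi$.*

(b) *There is an algorithm that takes $D$, a $\vdash^+_D$-derivation $\pi$ of $\varphi$, and a certificate $\kappa$, and returns a derivation of the pure form of $\varphi$ in a theory $\mathsf{Pow}_m$ that uses only the rules of HOL Light. It runs in time polynomial in*
$$n=|D|+|\pi|+|\kappa|+|\mathrm{cone}(\varphi)|.$$
*A derivation in pure HOL can be produced in time $2^{O(n)}$.*

*Proof.* (b) Compute the cone $C$, and put $R=n2^n$, $m=3n$ and $N=2^m$. By Lemma 2(d), $R$ bounds the ranks in $\pi$ and in $C$. Since $\pi$ has $L\le n$ lines, we have $LR\le N$. The output consists of five parts.

1. The fixed derivation of Corollary 6.
2. The certificate, which yields the cone conditions and $N$-termination.
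3. Derivations, by the computation principle, of the other syntactic assumptions of Corollary 6. These say that $D$ is an orthogonal theory, that $\pi$ is otherwise a correct derivation of $\varphi$, that the bounds on $R$ and $N$ hold, and that $C$ is a $0$-fragment containing the items of $\varphi$.
4. The derivation of Lemma 8. Together with parts 1–3 it gives $H,\mathrm{Ax}(\varphi)^\flat\vdash\varphi^\flat$. The variables $\upsilon$, $\bar U$ and $e$ occur only in $H$.
5. The derivation of Lemma 7, instantiated at $\alpha:=\iota$. Since $\iota$ is infinite, it shows that some $\bar U$ and $e$ satisfy $H$ when $\upsilon:=P_m(\iota)$. Type instantiation and existential elimination now remove $H$.

Each part is produced in polynomial time. For a pure derivation, use the second half of Lemma 7.

(a) Suppose that $\vdash^+_D\varphi$. A certificate need not exist, since termination may be true and unprovable. However, part 2 needs only $N$-termination and the cone conditions. The former is decidable by Section 3.2. The latter can be verified by listing the cones, which are finite. Both are therefore derivable by the computation principle.

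The construction in (b), with $|\kappa|$ omitted from $n$, then gives a pure derivation of the pure form. By Lemma 1 this implies $\vdash_D\varphi$, which in turn implies $\vdash^+_D\varphi$. ∎

Part (a) says that local typedef and unoverloading prove nothing new, even about overloaded constants and the types defined from them. Sequents with hypotheses or free variables reduce to closed formulas by implication and universal closure.

## 7 Type classes and the metalogic

In this section, we show how to obtain certificates, and we extend the result to the rest of Isabelle/HOL's logic.

### 7.1 Generating certificates

Suppose that a kernel checks termination and cone conditions with an algorithm whose soundness is provable in pure HOL. By the computation principle, an accepting run yields a certificate in polynomial time. The translation is then polynomial in the running time of that kernel and the length of the cone. For termination, Gengelbach and Åman Pohjola [7] have verified such an algorithm in HOL4, based on that of Kunčar [14].

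For the overloading that type classes generate, we can say more. Write $c\langle\bar\tau\rangle$ for the instance of $c$ that substitutes $\bar\tau$ for the type variables of its most general type. A theory is *class-style* if the left-hand side of every constant definition is $c\langle\bar\alpha\rangle$ or $c\langle k(\bar\alpha)\rangle$, with distinct variables $\bar\alpha$. These are the ordinary definitions and the instance definitions of class operations. Type definitions and right-hand sides are unrestricted. A derivation is *class-style* if it applies (UO) only to instances $c\langle\alpha\rangle$.

**Proposition 10.** *For class-style theories and derivations, termination and the cone conditions are decidable in polynomial time. When they hold, a certificate can be constructed in polynomial time.*

*Proof.* We use summary edges, as in interprocedural analysis [25]. Write a type $\tau$, viewed as an item, as $\mathsf{ty}\langle\tau\rangle$. Then every dependency rule $\ell\rightsquigarrow r$ has a left-hand side $f\langle\bar\alpha\rangle$ or $f\langle k(\bar\alpha)\rangle$.

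Call an item $g\langle\alpha\rangle$ a *leaf*. If $v$ is not a leaf and $\theta v$ is an instance of $\ell$, then $v$ is an instance of $\ell$. This gives the following property.

> **Lifting.** A chain from $\theta v$ is either the $\theta$-instance of a chain from $v$, or begins with the $\theta$-instance of a chain from $v$ to a leaf.

Let $X$ contain both sides of all rules and the items of the derivation. Add $g\langle\tau\rangle$ for every unary symbol $g$ and every subterm $\tau$ of an argument of these items. For each rule $\ell\rightsquigarrow r$ and each $u=\theta\ell\in X$, draw

- a *call edge* from $u$ to $r$, and
- a *return edge* from $u$ to $g\langle\theta\beta\rangle$ whenever a possibly empty path of return edges leads from $r$ to the leaf $g\langle\beta\rangle$.

Take the least such set of edges. By induction, a return edge from $u$ to $v$ implies $u\rightsquigarrow^+v$. In particular $\beta$ occurs in $\ell$, so all edges stay within $X$. The set $X$ has polynomial size, and the edges can be computed by saturation in polynomial time.

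*Reachability.* We claim that if $u\in X$, $z$ is a leaf and $u\rightsquigarrow^*z$, then a path of return edges leads from $u$ to $z$. We use induction on the length of the chain, the empty case being trivial.

Let the chain begin with $u=\theta\ell\rightsquigarrow\theta r$. Only a leaf has a leaf as an instance, so Lifting gives shorter chains $r\rightsquigarrow^*g\langle\beta\rangle$ and $g\langle\theta\beta\rangle\rightsquigarrow^*z$. The first yields a return edge from $u$ to $g\langle\theta\beta\rangle$, and the second yields the rest of the path. Applied to each stage $D_i$, the claim decides the cone conditions.

*Termination.* We claim that the theory terminates if and only if the graph on $X$ has no cycle. Every edge from $u$ to $v$ gives $u\rightsquigarrow^+\theta v$ for some $\theta$. So a cycle gives $u\rightsquigarrow^+\theta u$, and hence an infinite chain.

Conversely, call an item *divergent* if an infinite chain starts there. If such a chain begins with $\theta\ell\rightsquigarrow\theta r$, Lifting shows that
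$$r\text{ is divergent,}\quad\text{or}\quad r\rightsquigarrow^*g\langle\beta\rangle\text{ with }g\langle\theta\beta\rangle\text{ divergent.}\tag{5}$$
By the reachability claim, each divergent member of $X$ thus has an edge to a divergent member of $X$. It remains to show that if some item is divergent, then some member of $X$ is.

Suppose not, and take a divergent item $u$ whose arguments have the fewest symbols in total. The second case of (5) applies. Since $\theta\beta$ is a subterm of an argument of $u$, minimality forces $u=f\langle\tau\rangle$ and $\ell=f\langle\beta\rangle$. Hence $f\langle\beta\rangle\rightsquigarrow^+g\langle\beta\rangle$, and $g\langle\tau\rangle$ is again a minimal divergent item. Repeating the argument gives an infinite chain from $\ell\in X$, a contradiction.

This correctness proof is elementary, so it is a fixed theorem of pure HOL. The computation principle now supplies the certificate. ∎

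### 7.2 Isabelle's metalogic

We follow the description of the metalogic by Nipkow and Roßkopf [19], with sort hypotheses added. Besides the built-ins, there are the following base symbols:

- the types $\mathsf{prop}$, $\mathsf{itself}(\alpha)$ and $\mathsf{set}(\alpha)$;
- the meta-connectives $\Longrightarrow$, $\bigwedge$ and $\equiv$, and the constants $\mathsf{TYPE}:\mathsf{itself}(\alpha)$ and $\mathsf{Trueprop}:\mathsf{bool}\to\mathsf{prop}$;
- the object-level connectives, definite description, set comprehension and membership, and zero and successor on $\mathsf{ind}$.

As in Wenzel [27], a class is a constant $K:\mathsf{itself}(\alpha)\to\mathsf{prop}$. We write $K[\tau]$ for its application to $\mathsf{TYPE}$ at $\tau$. The class $\mathsf{type}$ is a base symbol, and other classes are introduced by ordinary definitions. Base symbols cannot be redefined or unoverloaded.

A sequent $\Xi;\Gamma\Vdash A$ has formulas of type $\mathsf{prop}$ and a finite set $\Xi$ of constraints $\alpha:K$. Constraints on variables that occur nowhere else are the sort hypotheses. The judgement $\Xi\vdash\tau:K$ is generated by the members of $\Xi$, by subclass entries $K\subseteq K'$, and by arity entries $k::(S_1,\dots,S_m)K$. The rules are as follows.

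1. Assumption, weakening, introduction and elimination for $\Longrightarrow$ and $\bigwedge$, single $\beta$- and $\eta$-steps, and instantiation of term variables. Further rules make $\equiv$ a congruence that coincides with mutual implication on $\mathsf{prop}$.
2. From $\Xi;\Gamma\Vdash A$ infer $\Xi';\theta\Gamma\Vdash\theta A$, provided that $\Xi'\vdash\theta\alpha:K$ for every $\alpha:K$ in $\Xi$.
3. Infer $K[\tau]$ from $\Xi\vdash\tau:K$. A constraint $\alpha:K$ may be turned into a premise $K[\alpha]$.
4. The axioms of the object logic for the base symbols, and the axioms of the definitions. These may carry class constraints.
5. (LT), where $\beta$ is constrained at most by $\mathsf{type}$, and (UO), where the formulas $K[\alpha]$ for $\Xi$ count as part of the conclusion.

A *development* interleaves updates, derivations and entries. An entry $K\subseteq K'$ may be added once $K'[\alpha]$ has been derived from $\alpha:K$ alone. An arity entry may be added once $K[k(\bar\alpha)]$ has been derived from the constraints $\alpha_i:S_i$ alone. Entries that conclude membership in $\mathsf{type}$ need no proof.

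We define all base symbols in one fixed plain theory $B$. Let $\mathsf{prop}$ be a copy of $\mathsf{bool}$, let $\mathsf{Trueprop}$ be its abstraction function, and write $\lfloor A\rfloor$ for the representation of $A$. Define the meta-connectives by transporting $\longrightarrow$, $\forall$ and $=$, and let $\mathsf{type}$ hold of every type.

Let $\mathsf{itself}(\alpha)$ be a singleton and $\mathsf{set}(\alpha)$ a copy of $\alpha\to\mathsf{bool}$, with the evident constants. Give the object-level connectives their usual definitions, and define description as $\varepsilon$. Choose zero and successor with $\varepsilon$, using the axiom of infinity.

**Corollary 11.** *Suppose that a development with well-formed definitions proves $\Xi;\emptyset\Vdash A$ with $A$ closed. Let $\varphi$ be the formula that says that the $\lfloor K[\alpha]\rfloor$, for $\alpha:K$ in $\Xi$, together imply $\lfloor A\rfloor$.*

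*Then the pure form of $\varphi$ is derivable in pure HOL. If the development is class-style, a HOL Light derivation of it in some $\mathsf{Pow}_m$ can be constructed in time polynomial in the lengths of the development and of $\mathrm{cone}(\varphi)$.*

*If $A=\mathsf{Trueprop}\ \psi$ with $\psi$ pure, and $\Xi$ mentions only $\mathsf{type}$, the same holds for $\psi$ itself. In particular, the full logic is conservative over pure HOL.*

*Proof.* Let $D$ be $B$ followed by the updates of the development. Leave types and terms unchanged, and translate $\Xi;\Gamma\Vdash A$ to
$$\{\lfloor K[\alpha]\rfloor:(\alpha:K)\in\Xi\}\cup\lfloor\Gamma\rfloor\ \vdash\ \lfloor A\rfloor .$$

We first check that $D$ is well-formed. The theory $B$ terminates, mentions only base and built-in symbols, and defines its symbols at their most general types. So a chain from an instance of a base symbol follows an instance of a finite $B$-chain until it ends or reaches a type argument of that symbol. Rules (d1) and (d2) reach that argument anyway. Hence $B$ creates no infinite chain, and no new dependency on a constant declared by the user.

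Next we simulate the rules in $\vdash^+_D$. For group 1, unfold the meta-connectives and apply the corresponding HOL rule. The object-level axioms in group 4 are fixed theorems of $B$, valid at all types. The definitional axioms follow from those of $D$.

By induction over the development, each entry has a translated theorem. The entries for $\mathsf{type}$ are trivial. A judgement $\Xi\vdash\tau:K$ therefore gives a derivation of $\lfloor K[\tau]\rfloor$ from the translated constraints. This derivation has polynomial size, because each pair of a subterm of $\tau$ and a class is treated at most once. This handles group 3. For group 2, instantiate the types and discharge the instantiated constraints in the same way.

For (LT), first discharge the provable hypothesis $\lfloor\mathsf{type}[\beta]\rfloor$. For (UO), the cone condition is preserved by the remark on dependencies above.

We obtain a $\vdash^+_D$-derivation of $\varphi$ in polynomial time. In the last case of the statement, we also obtain one of $\psi$. The simulation preserves class style, so Theorem 9 and Proposition 10 complete the proof. ∎

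## 8 Lower bounds

Theorem 9(b) has a certificate in its input and type definitions in its output. In this section, we show that both are needed.

### 8.1 The certificate

In [2, 16], termination is simply a side condition on theories. A short proof can exploit this condition to establish a PSPACE-hard fact.

**Theorem 12.** *Suppose that whenever $D$ is well-formed and $\pi$ is a $\vdash_D$-derivation of a closed pure formula, that formula has a plain theory and a derivation in it of total length polynomial in $|D|+|\pi|$. Then NP = PSPACE.*

*Proof.* A *program* has $n$ Boolean registers and finitely many states. Each state $q$ is either final or has a register $i$ and, for each $b\in\{0,1\}$, one transition $(q,i,b,b',q')$. This transition applies when register $i$ holds $b$. It writes $b'$ there and moves to $q'$. A program is *mortal* if it halts from every state and all register contents.

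Mortality is PSPACE-hard. To see this, take a polynomial-space decision procedure and an input. Store in the registers a configuration, a binary counter whose maximum exceeds the running time, and scratch bits. Repeat the following loop-free routine.

- Halt if the counter is full, or if the configuration is accepting or malformed.
- If the configuration is rejecting, reset it to the initial one and reset the counter to zero.
- Otherwise perform one step and increment the counter.

An infinite run must perform a reset, after which it follows the true computation. So the program is mortal exactly when the input is accepted.

Let $s:\mathsf{ind}\to\mathsf{ind}$ be the successor function on numbers, extended by zero elsewhere. For a program $P$, let $\varphi_P$ be the pure formula
$$\exists(f_q)_q.\ \bigwedge_{(q,i,b,b',q')}\forall\bar x.\ \ f_q(\bar x[i:=b])=s\big(f_{q'}(\bar x[i:=b'])\big),$$
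where each $f_q$ maps $n$ Booleans to $\mathsf{ind}$. If $\varphi_P$ is true then $P$ is mortal, since an infinite run would give a descending sequence of numbers.

Now let $P$ be mortal. We build a short overloaded proof of $\varphi_P$. Code bits by the types $\hat0=\mathsf{bool}$ and $\hat1=\mathsf{ind}$. Declare constants $c_q:\alpha_1\to\dots\to\alpha_n\to\mathsf{ind}$. Write $c_q[\bar\tau]$ for the instance at $\bar\tau$ applied to dummy arguments chosen by $\varepsilon$. For each transition, define an instance of $c_q$ as a constant function, so that
$$c_q[\bar\alpha[i:=\hat b]]=s\big(c_{q'}[\bar\alpha[i:=\hat b']]\big).$$
With the same convention on dummy arguments, define non-overloaded constants $g_{q,j}$ for $j=n,\dots,0$ by $g_{q,n}=c_q$ and
$$g_{q,j}[\alpha_1,\dots,\alpha_j]=\lambda x.\ \mathsf{if}\ x\ \mathsf{then}\ g_{q,j+1}[\alpha_1,\dots,\alpha_j,\hat1]\ \mathsf{else}\ g_{q,j+1}[\alpha_1,\dots,\alpha_j,\hat0].$$

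This theory is orthogonal. It has no type definitions, so an infinite chain would eventually consist of instances of the $c_q$. Reading $\mathsf{ind}$ as $1$ and every other type as $0$ would turn that chain into an infinite run. Hence the theory is well-formed.

Fix a transition, and let $E_j$ be the equation
$$g_{q,j}[\alpha_1,\dots,\alpha_j]\ x_{j+1}\dots x_n=s\big(g_{q',j}[\alpha_1,\dots,\alpha_j]\ x_{j+1}\dots x_n\big)$$
with position $i$ set to $b$ on the left and to $b'$ on the right. That position holds a type if $i\le j$ and a truth value otherwise.

The definitions give $E_n$. If $j+1=i$, then $E_j$ follows directly from $E_{j+1}$. Otherwise it follows from two type instances of $E_{j+1}$, by cases on $x_{j+1}$. The equations $E_0$ prove $\varphi_P$ with $f_q=g_{q,0}$. The theory and the derivation have polynomial length.

By assumption, $\varphi_P$ thus has a short plain proof whenever $P$ is mortal. By soundness, it has no plain proof otherwise. Guessing and checking such a proof puts mortality in NP. ∎

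### 8.2 Type definitions

**Theorem 13.** *There are closed pure formulas $\varphi_m$ with the following properties for all large $m$. The formula $\varphi_m$ has a derivation in $\mathsf{Pow}_{2m}$ of length polynomial in $m$. If $D$ is a plain theory without type definitions and $\pi$ is a $\vdash_D$-derivation of $\varphi_m$, then $|D|+|\pi|>2^m$.*

*Proof.* We use Parikh's self-referential method [21]. Let $\mathrm{Pr}(m,y)$ say that the formula with code $y$ has such a theory and derivation with $|D|+|\pi|\le2^m$. The diagonal lemma with a parameter gives a fixed formula $\psi(x)$. Its instances $\varphi_m=\psi(m)$ have pure derivations, of length polynomial in $m$, of
$$\varphi_m\leftrightarrow\neg\mathrm{Pr}(m,\ulcorner\varphi_m\urcorner).$$

We reason inside $\mathsf{Pow}_{2m}$. Assume that $D$ and $\pi$ witness $\mathrm{Pr}(m,\ulcorner\varphi_m\urcorner)$. The theory $D$ is orthogonal. It terminates because constants depend only on earlier constants and on types, and types depend only on their subterms. By Lemma 2(d), Corollary 6 applies with $R=2^m$ and $N=2^{2m}$.

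The cone of $\varphi_m$ consists of pure items, whose ranks are bounded independently of $m$. Neither this cone nor the notion of a model on it depends on $D$. So Lemmas 7 and 8, applied for the empty theory, provide a tower and a model to which the corollary applies, and they yield $\varphi_m$.

We have derived $\mathrm{Pr}(m,\ulcorner\varphi_m\urcorner)\longrightarrow\varphi_m$ in polynomial length. Together with the equivalence, this gives $\varphi_m$. Since $\mathsf{Pow}_{2m}$ is sound, $\varphi_m$ is true, and this is the lower bound. ∎

## 9 Related Work

Wenzel [27] explained type classes in terms of overloading, and Section 7.2 uses his reading of classes as predicates. Obua [20] identified termination as the crucial condition and showed that it is undecidable. Kunčar and Popescu [16] extended the dependency relation through type definitions and proved consistency. Åman Pohjola and Gengelbach [2] repaired and mechanised that proof. We take fragments and recursion along dependencies from these papers. Our models differ in having bounded height, in satisfying only the definitions that fit, and in interpreting type variables directly.

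Kunčar and Popescu [15] proved conservativity over initial HOL by unfolding constants and relativising types. Gengelbach and Weber [9] proved conservativity between definitional theories, and a model-theoretic version has been mechanised [8]. For $\vdash_D$ alone, Theorem 9(a) is close to these results. They do not cover the Types-to-Sets rules, and they give no polynomial bound. Theorem 13 shows that no translation into pure HOL can have one.

The Types-to-Sets rules and their consistency are due to Kunčar and Popescu [17]. Popescu and Traytel [23] derived admissibility of local typedef from a relativisation theorem that restricts the permitted theories. Their relativisation also transforms statements from types to partial equivalence relations, which our translation does not attempt.

McLaughlin [18] interpreted Isabelle/HOL in HOL Light using functors in the host language. Krauss and Schropp [12] translated it into the stronger theory ZFC. Both translations are implemented. Nipkow and Roßkopf [19] formalised the proof theory of the metalogic and verified a proof checker for it, leaving semantics aside.

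Self-verification of HOL with infinity needs an assumption beyond HOL [10, 13], a boundary recently examined by Benzmüller and Kirchner [5]. Fallenstein and Kumar [6] relate a HOL formula to the value of its code under a large-cardinal assumption. Lemma 8 is an analogue of their construction for a finite tower. Partial truth definitions are a classical tool for bounding proof length [24]. For first-order theories that prove the existence of two elements, Avigad [4] eliminated definitions with polynomial overhead by a different method.

## 10 Conclusion

We have shown that overloading, type classes, the metalogic and the Types-to-Sets rules can all be translated into plain HOL with polynomial overhead, once the dependency checks are accounted for. In principle, an existing verified HOL Light kernel can therefore check Isabelle/HOL developments without any new rule or axiom.

Two tasks remain. One is to mechanise Corollary 6, which is the main ingredient of an implementation. The other concerns the cone. A short statement can depend on exponentially many instances of non-overloaded definitions, and its pure form lists them all. We leave open whether such statements can always be translated in polynomial time with those definitions left in place.

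## References

[1] O. Abrahamsson, M. O. Myreen, R. Kumar and T. Sewell. Candle: a verified implementation of HOL Light. *ITP*, 2022.

[2] J. Åman Pohjola and A. Gengelbach. A mechanised semantics for HOL with ad-hoc overloading. *LPAR-23*, 2020. arXiv:2002.10212.

[3] R. Arthan. HOL constant definition done right. *ITP*, 2014.

[4] J. Avigad. Eliminating definitions and Skolem functions in first-order logic. *ACM Trans. Comput. Log.* 4(3), 2003.

[5] C. Benzmüller and D. Kirchner. HOL in HOL: mechanized soundness, completeness and consistency, with and without infinity. arXiv:2611.17884, 2026.

[6] B. Fallenstein and R. Kumar. Proof-producing reflection for HOL, with an application to model polymorphism. *ITP*, 2015.

[7] A. Gengelbach and J. Åman Pohjola. A verified cyclicity checker: for theories with overloaded constants. *ITP*, 2022.

[8] A. Gengelbach, J. Åman Pohjola and T. Weber. Mechanisation of model-theoretic conservative extension for HOL with ad-hoc overloading. *LFMTP*, 2020. arXiv:2101.03807.

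[9] A. Gengelbach and T. Weber. Proof-theoretic conservative extension of HOL with ad-hoc overloading. *ICTAC*, 2020.

[10] J. Harrison. Towards self-verification of HOL Light. *IJCAR*, 2006.

[11] J. Harrison. HOL Light: an overview. *TPHOLs*, 2009.

[12] A. Krauss and A. Schropp. A mechanized translation from higher-order logic to set theory. *ITP*, 2010.

[13] R. Kumar, R. Arthan, M. O. Myreen and S. Owens. Self-formalisation of higher-order logic. *J. Autom. Reasoning* 56(3), 2016.

[14] O. Kunčar. Correctness of Isabelle's cyclicity checker: implementability of overloading in proof assistants. *CPP*, 2015.

[15] O. Kunčar and A. Popescu. Safety and conservativity of definitions in HOL and Isabelle/HOL. *Proc. ACM Program. Lang.* 2(POPL), 2018.

[16] O. Kunčar and A. Popescu. A consistent foundation for Isabelle/HOL. *J. Autom. Reasoning* 62(4), 2019.

[17] O. Kunčar and A. Popescu. From types to sets by local type definition in higher-order logic. *J. Autom. Reasoning* 62(2), 2019.

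[18] S. McLaughlin. An interpretation of Isabelle/HOL in HOL Light. *IJCAR*, 2006.

[19] T. Nipkow and S. Roßkopf. Isabelle's metalogic: formalization and proof checker. *CADE-28*, 2021. arXiv:2104.12224.

[20] S. Obua. Checking conservativity of overloaded definitions in higher-order logic. *RTA*, 2006.

[21] R. Parikh. Existence and feasibility in arithmetic. *J. Symbolic Logic* 36(3), 1971.

[22] A. M. Pitts. The HOL logic. In M. J. C. Gordon and T. Melham, editors, *Introduction to HOL*. Cambridge University Press, 1993.

[23] A. Popescu and D. Traytel. Admissible types-to-PERs relativization in higher-order logic. *Proc. ACM Program. Lang.* 7(POPL), 2023.

[24] P. Pudlák. The lengths of proofs. In S. R. Buss, editor, *Handbook of Proof Theory*. Elsevier, 1998.

[25] T. Reps, S. Horwitz and M. Sagiv. Precise interprocedural dataflow analysis via graph reachability. *POPL*, 1995.

[26] A. Schropp. Message to the isabelle-dev mailing list, 26 August 2011.

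[27] M. Wenzel. Type classes and overloading in higher-order logic. *TPHOLs*, 1997.
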